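\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\RR}{\mathfrak R}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Superelliptic Jacobians and averaged projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $f(x)$ a separable polynomial of degree $n\ge5$ over a subfield of $\CC$ containing $\zeta_p$. Zarhin proved that the Jacobian of $y^p=f(x)$ has endomorphism ring $\Z[\zeta_p]$ whenever $\Gal(f)$ contains a doubly transitive group of order prime to $p$ with no maximal subgroup of index dividing $n-1$. We give a short, self-contained proof. Averaging a projector over the Galois group shows that $\zeta_p$ preserves no nonzero proper abelian subvariety, and linear algebra then shows that the whole endomorphism algebra is a field.
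\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof of a theorem of Zarhin on the endomorphisms of superelliptic Jacobians with doubly transitive Galois group. We first fix the notation.

Throughout, $p$ is an odd prime, $q=p^r$ with $r\ge1$, and $\zeta_q\in\CC$ is a root of the cyclotomic polynomial $\Phi_q$. Let $K$ be a subfield of $\CC$, let $K_a\subset\CC$ be its algebraic closure, and put $\Gal(K)=\Gal(K_a/K)$. For an abelian variety $X$ over $K$, the ring of endomorphisms over $K_a$ (equivalently, over $\CC$) is $\End(X)$, and $\End^0(X)=\End(X)\otimes\Q$.

Let $f(x)\in K[x]$ be separable of degree $n\ge3$. We regard its Galois group $\Gal(f)$ as a group of permutations of the set $\RR_f$ of roots. The smooth projective curve $C_{f,q}$ with equation $y^q=f(x)$ has the automorphism $(x,y)\mapsto(x,\zeta_qy)$. This automorphism, and the one it induces on the Jacobian $J(C_{f,q})$ by pushing forward divisors, are both called $\delta_q$.

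Our target is the main theorem of \cite{Z23}.

\begin{thm}[{\cite[Th. 1.2]{Z23}}]\label{main}
Let $n\ge5$ and $\zeta_p\in K$. Let $H\subset\Gal(f)$ be a doubly transitive subgroup such that
\begin{itemize}
\item[(i)] no maximal subgroup of $H$ has index dividing $n-1$;
\item[(ii)] $|H|$ is prime to $p$ (this is automatic when $p>n$).
\end{itemize}
Then $\End(J(C_{f,p}))=\Z[\delta_p]\cong\Z[\zeta_p]$, and so $\End^0(J(C_{f,p}))=\Q[\delta_p]$.
\end{thm}

We prove it in the following stronger form, which for $n\ge4$ is also due to Zarhin (\cite[Th. 1.1]{Z09}, as corrected in \cite[Th. 1.3]{Z18}).

\begin{thm}\label{strong}
Let $\zeta_p\in K$ and $p\nmid n$, and assume that $p\nmid n-1$ or $n=p+1$. Let $H\subset\Gal(f)$ be a doubly transitive subgroup with no proper normal subgroup of index dividing $n-1$. Then $\End(J(C_{f,p}))=\Z[\delta_p]\cong\Z[\zeta_p]$.
\end{thm}

The same argument gives the version for prime powers (cf. \cite[Sect. 5]{Z09}, \cite[Sect. 8]{Z23}).

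\begin{thm}\label{power}
Let $\zeta_q\in K$ and $p\nmid n(n-1)$, and let $\Gal(f)$ contain a subgroup $H$ as in Theorem \ref{strong}. Then
$$\End^0(J(C_{f,q}))=\Q[\delta_q]\cong\prod_{s=1}^r\Q(\zeta_{p^s}).$$
\end{thm}

\begin{rem}
The earlier proofs have two stages. The first shows that $\Q[\delta_p]$ is its own centralizer. In \cite{Z23} this is done with modular representation theory, Clifford theory, and the lifting of central simplicity from $\F_p$ to $\Q(\zeta_p)$. In \cite{Z09,Z18} one decomposes the endomorphism algebra and the centralizer into simple factors, studies the Galois action on the factors, and enlarges $K$ by means of a minimal cover of $\Gal(f)$. The second stage passes from the centralizer to the whole algebra. It is a separate result \cite[Th. 2.3 and 3.6]{Z04}, proved there with the Mumford--Tate group (the Skolem--Noether theorem would also serve). The recent paper \cite{Z26} follows the same scheme.

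Here the whole algebra is treated at once. One trace computation excludes $\delta_p$-stable abelian subvarieties (Lemma \ref{average}). Every eigenvector of left multiplication by $\delta_p$ on the endomorphism algebra has $\delta_p$-stable image, so it is invertible, and this forces the algebra to be a field (Theorem \ref{field}). None of the tools listed in the previous paragraph is needed.
\end{rem}

\begin{rem}
The strategy of combining the Galois action on the fixed points of $\delta_q$ with the multiplicities of its eigenvalues is Zarhin's. Lemma \ref{rational} is a case of \cite[Lemma 3.8]{Z09}; in \cite{Z18} its prototype is attributed to Ribet and Mori. The closest precedent for Lemma \ref{average} is the observation in \cite[Sect. 3]{Z09} that conjugate isotypic components have equal multiplicities. The divisibility $d\mid n_i$ in the proof of Theorem \ref{field} is taken from the same section. The statements of Lemma \ref{commutant} and Section \ref{covers} are known, and we reprove them. Our contribution is the route through Lemma \ref{average} and Theorem \ref{field}, together with a second use of Lemma \ref{rational} in place of minimal covers.

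The paper \cite{Z23} also has results for particular groups that allow $p\mid n(n-1)$. Apart from the case $n=p+1$, we do not discuss them.
\end{rem}

Section \ref{abelian} contains the main argument, which concerns any abelian variety with an action of $\Z[\zeta_q]$. Double transitivity enters in Section \ref{perm}, and the curves in Section \ref{covers}. Theorems \ref{main} and \ref{strong} are deduced in Section \ref{prime}, and Theorem \ref{power} in Section \ref{primepower}. For Theorem \ref{main} the reader may take $q=p$ everywhere.

\section{Abelian varieties with cyclotomic multiplication}\label{abelian}

We use the following textbook facts about an abelian variety $X$ over $K$ (see \cite{Mum}). The group $\End(X)$ is free of finite rank, and $\Gal(K)$ acts on it through a finite quotient. An endomorphism that kills the kernel of an isogeny factors through that isogeny. Finally, by Poincar\'e's theorem, for every abelian subvariety $Y$ there is another one, $Y'$, such that the sum map $Y\times Y'\to X$ is an isogeny.

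Let $\zeta=\zeta_q\in K$, let $X\ne0$, and let $\delta$ be a $K$-endomorphism of $X$ with $\Phi_q(\delta)=0$. Put
$$A=\End^0(X),\qquad E=\Q[\delta]\cong\Q(\zeta),\qquad N=\dim_EH_1(X(\CC),\Q).$$
The element $\eta=1-\delta$ of $\Z[\delta]$ has norm $p$. Hence it is an isogeny, it divides $p$, and
\begin{equation}\label{index}
(M:\eta M)=p^{\dim_E(M\otimes\Q)}
\end{equation}
for every $\Z[\delta]$-module $M$ that is free of finite rank over $\Z$. Taking $M=H_1(X(\CC),\Z)$, we see that $X^\delta:=\ker\eta$ is an $\F_p$-vector space of dimension $N$.

Let $T$ be the tangent space of $X$ at $0$, taken over $K_a$. It is an $A$-module, and
$$T=\bigoplus_{i\in(\Z/q\Z)^*}T_i,\qquad T_i=\{t\in T\mid\delta t=\zeta^{-i}t\}.$$
Put $n_i=\dim T_i$. We consider three conditions.
\begin{itemize}
\item[(A)] Every endomorphism of the $\Gal(K)$-module $X^\delta$ is a scalar.
\item[(B)] The greatest common divisor of the $n_i$ is $1$.
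\item[(C)] If $a\in(\Z/q\Z)^*$ and $n_{ai}=n_i$ for all $i$, then $a=1$.
\end{itemize}
Condition (C) plays the part of primitivity of a CM type in the theory of Shimura and Taniyama \cite[Sect. 8]{Shi}.

\begin{lem}\label{rational}
If {\rm(A)} holds, then every $\Gal(K)$-invariant element of $A$ that commutes with $\delta$ lies in $E$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the ring of such elements in $\End(X)$. By (A), any $u\in\Lambda$ acts on $X^\delta$ as an integer $c$. Then $u-c$ kills $\ker\eta$, so $(u-c)\eta^{-1}$ lies in $\End(X)$, and hence in $\Lambda$. Thus $\Lambda=\Z+\eta\Lambda$. Since $p\in\eta\Lambda$, we get $(\Lambda:\eta\Lambda)\le p$, and \eqref{index} gives $\Lambda\otimes\Q=E$.
\end{proof}

\begin{lem}\label{average}
If {\rm(A)} and {\rm(B)} hold, then $0$ and $X$ are the only $\delta$-stable abelian subvarieties of $X$ over $K_a$.
\end{lem}

\begin{proof}
Let $W\subset T$ be the tangent space of such a subvariety, and put $m_i=\dim(W\cap T_i)$. By Poincar\'e's theorem, some $e_0\in A$ acts on $T$ as a projector onto $W$. Since $\delta W=W$, so does
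$$e=\frac1q\sum_{j=0}^{q-1}\delta^je_0\delta^{-j}.$$
As $e$ commutes with $\delta$, it preserves $T_i$, and $\tr(e\,|\,T_i)=m_i$.

The group $\Gal(K)$ acts semilinearly on $T$. It preserves each $T_i$, because $\delta$ is defined over $K$ and $\zeta\in K$. Therefore every Galois conjugate ${}^\sigma e$ has trace $\sigma(m_i)=m_i$ on $T_i$. Let $c$ be the mean of these finitely many conjugates. By Lemma \ref{rational}, $c\in E$. So $c$ acts on $T_i$ as the scalar $\tau_i(c)$, where $\tau_i\colon E\hookrightarrow K$ sends $\delta$ to $\zeta^{-i}$. Taking traces gives
$$m_i=\tau_i(c)\,n_i\qquad\text{for all }i.$$
Some $n_i$ is nonzero, so $c$ is rational, $0\le c\le1$, and $m_i=cn_i$ for all $i$. By (B), $c$ is an integer. Hence $c=0$ or $c=1$, that is, $W=0$ or $W=T$.
\end{proof}

\begin{thm}\label{field}
If {\rm(A)}, {\rm(B)} and {\rm(C)} hold, then $A$ is a field and $[A:E]$ divides $N$.
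\end{thm}

\begin{proof}
View $A$ as a vector space over $E$ by right multiplication. Left multiplication by $\delta$ is a linear operator annihilated by $\Phi_q$, and $\Phi_q$ splits over $E$ with the distinct roots $\delta^a$. Therefore
$$A=\bigoplus_{a\in(\Z/q\Z)^*}A_a,\qquad A_a=\{u\in A\mid\delta u=u\delta^a\}.$$
Let $0\ne u\in A_a\cap\End(X)$. Its image is $\delta$-stable, so $u$ is an isogeny by Lemma \ref{average}. Thus $u$ is bijective on $T$, and it maps each $T_i$ into $T_{ai}$. It follows that $n_{ai}=n_i$ for all $i$, and $a=1$ by (C). So $A=A_1$, and $A$ is a division algebra whose center contains $E$.

Let $d^2$ be the dimension of $A$ over its center. Then $A\otimes_\Q K_a$ is a product of copies of $\Mat_d(K_a)$. Each $T_i$ is a module over this product, so $d\mid n_i$. By (B), $d=1$ and $A$ is a field. Finally, $N=[A:E]\cdot\dim_AH_1(X(\CC),\Q)$.
\end{proof}

\section{Doubly transitive groups and permutation modules}\label{perm}

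In this section and the next, $p\nmid n$. Let $V_f$ be the quotient of the permutation module $\F_p^{\RR_f}$ by the constant functions. It has dimension $n-1$, and $\Gal(K)$ acts on it through $\Gal(f)$.

\begin{lem}[cf. \cite{Kl}]\label{commutant}
If $\Gal(f)$ is doubly transitive, then every endomorphism of the $\Gal(K)$-module $V_f$ is a scalar.
\end{lem}

\begin{proof}
Since $p\nmid n$, the functions with sum zero form an invariant complement to the constants. So an endomorphism of $V_f$ lifts to an $n\times n$ matrix commuting with $\Gal(f)$. By double transitivity, its entries are constant on the diagonal and constant off the diagonal. It is thus a scalar plus a multiple of the all-ones matrix, and the latter induces $0$ on $V_f$.
\end{proof}

\begin{cor}\label{criterion}
Let $(X,\delta)$ be as in Section \ref{abelian}. Assume {\rm(B)} and {\rm(C)}, and let $X^\delta\cong V_f$ as $\Gal(K)$-modules. If $\Gal(f)$ is doubly transitive and has no proper normal subgroup of index dividing $n-1$, then $\End(X)=\Z[\delta]$.
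\end{cor}

\begin{proof}
We have $N=n-1$, and (A) holds by Lemma \ref{commutant}. By Theorem \ref{field}, $A$ is a field and the order of $\Aut(A/E)$ divides $n-1$. Let $\Gal(L)$ be the kernel of $\Gal(K)\to\Aut(A/E)$. Its image in $\Gal(f)$ is normal of index dividing $n-1$, so it is all of $\Gal(f)$. Hence (A) still holds over $L$. Every element of $A$ is $\Gal(L)$-invariant and commutes with $\delta$, so Lemma \ref{rational}, applied over $L$, gives $A=E$. The order $\End(X)$ contains the maximal order $\Z[\delta]$ of $E$, and therefore equals it.
\end{proof}

\section{Differentials and fixed points of cyclic covers}\label{covers}

Let $\zeta=\zeta_q\in K$, $J=J(C_{f,q})$ and $\delta=\delta_q$. The map $x\colon C_{f,q}\to\mathbb P^1$ is totally ramified at the points $P_\alpha=(\alpha,0)$, $\alpha\in\RR_f$, and at one point $\infty$. It is unramified elsewhere. Thus
\begin{equation}\label{divisors}
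\begin{gathered}
\dv(x-\alpha)=q(P_\alpha-\infty),\qquad \dv(y)=\sum_\alpha(P_\alpha-\infty),\\
\dv(dx)=(q-1)\sum_\alpha P_\alpha-(q+1)\infty,
\end{gathered}
\end{equation}
and the genus is $(n-1)(q-1)/2$. For $0<i<q$ put
$$n_i=\lfloor ni/q\rfloor.$$
Since $q\nmid ni$, we have $n_i+n_{q-i}=n-1$.

For part (i) of the next lemma see \cite{Koo,Z04}; for part (ii) see \cite{PS,Sch,WXY}.

\begin{lem}\label{curve}
\begin{itemize}
\item[(i)] The tangent space of $J$ is the sum of the $\zeta^{-i}$-eigenspaces of $\delta$ for $0<i<q$, and these have dimensions $n_i$.
\item[(ii)] The $\Gal(K)$-module $J^\delta=\ker(1-\delta)$ is isomorphic to the quotient of $(\Z/q\Z)^{\RR_f}$ by the constants.
\end{itemize}
\end{lem}

\begin{proof}
(i) Consider the linearly independent differentials $x^{j-1}dx/y^i$ with $0<i<q$ and $1\le j\le n_i$. By \eqref{divisors}, they are regular away from $\infty$ and have order $ni-qj-1\ge0$ at $\infty$. Their number equals the genus, so they form a basis of the regular differentials. Pullback by $\delta$ multiplies $x^{j-1}dx/y^i$ by $\zeta^{-i}$, and the action on the tangent space is the transpose of this one.

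(ii) By \eqref{divisors}, the rule $(c_\alpha)\mapsto\sum c_\alpha(P_\alpha-\infty)$ defines a Galois-equivariant homomorphism from the stated quotient to $J^\delta$. Suppose that $\sum c_\alpha(P_\alpha-\infty)=\dv(h)$. Then $(h\circ\delta)/h$ is a constant, necessarily some $\zeta^j$. So $h/y^j$ is a rational function of $x$, and its order $c_\alpha-j$ at each $P_\alpha$ is divisible by $q$. This proves injectivity.

The space $H_1(J(\CC),\CC)$ is the sum of the complex tangent space and its conjugate. By (i),
$$|J^\delta|=\det(1-\delta\,|\,H_1)=\prod_{i=1}^{q-1}(1-\zeta^{-i})^{n_i+n_{q-i}}=q^{n-1}.$$
The two groups therefore have the same order.
\end{proof}

The next lemma can be found, with other proofs, in \cite[Lemma 8.1]{Z18} and \cite[Sect. 4]{Z06}.

\begin{lem}\label{arith}
The numbers $n_i$ with $0<i<q$ and $p\nmid i$ satisfy {\rm(C)}. If $q\nmid n-1$ or $n=q+1$, they also satisfy {\rm(B)}.
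\end{lem}

\begin{proof}
If $1<c<q$ and $p\nmid c$, then repeated doubling yields a power $j$ of $2$ such that
\begin{equation}\label{double}
q<cj<2q.
\end{equation}
Note that $j<q$ and $p\nmid j$.

(B) If $n=q+1$, then $n_1=1$. Otherwise $n=kq+c$ with $1<c<q$ and $p\nmid c$. For $j$ as in \eqref{double}, the numbers $n_1=k$ and $n_j=kj+1$ are coprime.

(C) Suppose that $1<a<q$, $p\nmid a$ and $n_a=n_1$. Then $n<q$, since otherwise $n_i$ is strictly increasing. So $n_a=n_1=0$, that is, $an<q$. Apply \eqref{double} to $c=an$. As $a,n\ge2$, both $nj$ and $aj$ are less than $q$. Hence $n_j=0$, whereas $n_{aj}=1$.
\end{proof}

\section{Covers of prime degree}\label{prime}

\begin{proof}[Proof of Theorem \ref{strong}]
Replace $K$ by the fixed field of $H$ in the splitting field of $f$, so that $\Gal(f)=H$. Take $q=p$ and $X=J(C_{f,p})$. By Lemma \ref{curve}(i), the endomorphism $\Phi_p(\delta_p)$ kills the tangent space, so it is zero. Lemmas \ref{curve} and \ref{arith} give $X^{\delta_p}\cong V_f$ and conditions (B) and (C). Now apply Corollary \ref{criterion}.
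\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Double transitivity makes $|H|$ divisible by $n(n-1)$, so $p\nmid n(n-1)$ by (ii). A proper subgroup of index dividing $n-1$ would lie in a maximal subgroup of index dividing $n-1$, contrary to (i). Thus Theorem \ref{strong} applies.
\end{proof}

\begin{rem}
If the condition on normal subgroups is dropped from Theorem \ref{strong}, then (A), (B) and (C) still hold. By Theorem \ref{field}, $\End^0(J(C_{f,p}))$ is then a field whose degree over $\Q(\zeta_p)$ divides $n-1$. In particular, the Jacobian is absolutely simple.

The degree $n-1$ does occur. Take a prime $n$ with $3\le n<p$, and $f=x^n-2$ over $K=\Q(\zeta_p)$. Then $\Gal(f)$ is the doubly transitive affine group of $\F_n$, and the curve has the additional automorphism $(x,y)\mapsto(\zeta_nx,y)$, where $\zeta_n$ is a primitive $n$th root of unity.
\end{rem}

\section{Covers of prime power degree}\label{primepower}

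\begin{proof}[Proof of Theorem \ref{power}]
Again we may assume that $\Gal(f)=H$. Put $J=J(C_{f,q})$ and $\delta=\delta_q$. For $Q=p,p^2,\dots,q$, let $\zeta_Q=\zeta_q^{q/Q}$, and let $X_Q\subset J$ be the identity component of $\ker\Phi_Q(\delta)$. It is $\delta$-stable and defined over $K$. Its tangent space is the sum of the eigenspaces of $\delta$ that belong to primitive $Q$th roots of unity.

By Lemma \ref{curve}(i), $J$ is isogenous to $\prod_QX_Q$, and $\zeta_Q^{-i}$ has multiplicity $\lfloor ni/Q\rfloor$ on $X_Q$ for $0<i<Q$, $p\nmid i$. So $X_Q$ is as in Section \ref{abelian}, with $Q$ in place of $q$ and with $N=n-1$. It satisfies (B) and (C) by Lemma \ref{arith}. The group $X_Q^\delta\cong\F_p^{n-1}$ lies in $J^\delta\cong(\Z/q\Z)^{n-1}$, so it is the whole $p$-torsion subgroup of $J^\delta$. By Lemma \ref{curve}(ii), this Galois module is isomorphic to $V_f$.

Corollary \ref{criterion} now shows that $\End^0(X_Q)$ is generated by $\delta$ and isomorphic to $\Q(\zeta_Q)$. The $X_Q$ are therefore simple and pairwise non-isogenous, whence $\End^0(J)\cong\prod_Q\Q(\zeta_Q)$. By the Chinese remainder theorem, $\delta$ generates this product.
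\end{proof}

\end{document}
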